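\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ove}{\overline}
\newcommand{\llc}{\mathbin{\llcorner}}
\DeclareMathOperator{\Div}{div}

\title[A $BV$ approach to the Canham-Helfrich flow]{A $BV$ approach to\\ the varifold Canham-Helfrich flow}
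\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Generalized Minimizing Movements for the Canham-Helfrich functional introduced by Brazda, Kru\v{z}\'ik, and Stefanelli are revisited by means of $BV$ functions. Their theorem on the conservation of multiplicity is proved in a few lines, and is extended to all continuous curves of multiply covered $C^1$ surfaces. Existence is proved without any compactness theorem for integral varifolds or currents. For nonzero spontaneous curvature, we show by an example that the existence statement requires a correction, and we prove it in two corrected forms.
\end{abstract}

\maketitle

\section{Introduction}

The bending of a biological membrane, described by a closed oriented surface $M\subset\RR^3$ with mean curvature $H$ and Gauss curvature $K$, is commonly measured by the {\it Canham-Helfrich energy} \cite{Canham,Helfrich}
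\[
E_\CH(M)=\int_M\Big(\frac{\beta}{2}(H-H_0)^2+\gamma K\Big)\dint\Haus^2 .
\]
Here, $\beta>0$ and $\gamma<0$ are rigidities and $H_0\in\RR$ is the spontaneous curvature. {\sc Brazda, Kru\v{z}\'ik, \& Stefanelli} \cite{BKS} study the {\it Generalized Minimizing Movements} (GMMs) of an extension $G_\CH$ of this energy to a Wasserstein space of oriented varifolds. They present two theorems: GMMs exist for all initial data of finite energy \cite[Thm.~4.2]{BKS}, and GMMs of multiply covered $C^{1,1}$ surfaces conserve multiplicity \cite[Thm.~5.6]{BKS}. Our purpose is to give simpler arguments for both.

Let us first describe the proofs in \cite{BKS}, which are the only ones we know of. Conservation of multiplicity takes the most work. It is derived from a Li-Yau-type inequality and from a lower bound on the distance between surfaces of different multiplicity. The latter is obtained via area estimates in tubular neighborhoods, a compactness argument, and an analysis of optimal plans. Existence is derived from the lower semicontinuity result of {\sc Brazda, Lussardi, \& Stefanelli} \cite{BLS} and from the compactness theorems of {\sc Hutchinson} \cite{Hutchinson} and {\sc Mantegazza} \cite{Mantegazza}. These in turn rest on the theorems of {\sc Allard} \cite{Allard72} and {\sc Federer \& Fleming} \cite{FF}.

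We replace these tools by two observations. First, a surface $\partial E$ covered $k$ times is encoded by the integer-valued function $k1_E$, whose total variation is the prescribed mass. This function depends continuously in $L^1$ on the varifold, so that $k$ is locally constant. This is the whole proof of conservation of multiplicity. Second, the identity defining curvature varifolds implies that suitable weighted projections of the varifold to a plane are $BV$ functions. The number of crossings of almost every line then passes to the limit, which shows directly that limits are integral.

The second observation adapts a known idea. The $BV$ dependence of slices goes back to {\sc Jerrard \& Soner} \cite{JS} and is used by {\sc Ambrosio \& Kirchheim} \cite{AK} to prove the closure theorem for currents. A recent $BV$ approach to that theorem is due to {\sc Del Nin} \cite{DelNin}. Strong compactness of projected varifolds appears in {\sc Allard} \cite{Allard86} and in {\sc De Philippis, De Rosa, \& Ghiraldin} \cite{DDG}. As for the first observation, oriented varifolds are paired with an enclosed region by {\sc Rupp \& Scharrer} \cite{RS} and {\sc Scharrer} \cite{Scharrer}, for different purposes.

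One point calls for care. For $H_0\neq0$, the functional $G_\CH$ need not be lower semicontinuous, contrary to the statement from \cite{BLS} which is used in \cite{BKS}. In fact, \cite[Thm.~4.2]{BKS} is false as stated in this case, for the first step of the scheme may have no solution (Proposition \ref{prop:example}). Failure of lower semicontinuity was known along sequences with unbounded curvature, see {\sc Gro{\ss}e-Brauckmann} \cite{GB} and \cite{Scharrer}, where a positive result is also proved. In our example the curvature is bounded. Accordingly, we prove the existence theorem exactly as stated for $H_0=0$, and in two corrected forms for all $H_0$. The first keeps all initial data and uses the lower semicontinuous envelope of $G_\CH$. The second keeps the energy and uses oriented curvature varifolds in the stronger sense of {\sc Delladio \& Scianna} \cite{DS} and {\sc Bellettini} \cite{Bellettini}, see also {\sc Kuwert \& Zhang} \cite{KZ}.

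The paper is organized as follows. Section \ref{sec:2} fixes the notation. Closure and lower semicontinuity are treated in Section \ref{sec:3}, and existence (Theorem \ref{thm:existence}) in Section \ref{sec:4}. Conservation of multiplicity (Theorem \ref{thm:mult}) is proved for all $H_0$ in Section \ref{sec:5}. From Sections \ref{sec:3} and \ref{sec:4}, its proof uses only the lower bound \eqref{eq:coercive} and the standard fact that GMMs are continuous (Lemma \ref{lem:GMM}(i)).

\section{Notation and preliminaries}\label{sec:2}

\subsection{Functions of bounded variation}

Besides the area formula, we use two textbook facts, see \cite[Secs.~5.2 and 6.6]{EG}.
\begin{enumerate}
\item[(B1)] A sequence of finite signed measures supported in a fixed ball of $\RR^d$, whose distributional gradients have uniformly bounded total variation, consists of $BV$ functions and is precompact in $L^1(\RR^d)$.
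\item[(B2)] A function in $BV(\RR^d)$ coincides with a $C^1$ function outside a set of arbitrarily small Lebesgue measure.
\end{enumerate}

\subsection{Wasserstein space}

Fix $m_0>0$, $p\in[1,\infty)$, and a compact set $Q\subset\RR^3$. Let $\cV$ be the set of {\it oriented varifolds} of mass $m_0$ in $Q$, that is, of positive measures $V$ on $Q\times\Sph^2$ with total mass $m_0$. We equip $\cV$ with the Wasserstein distance $W_p$ induced by $|x-\tilde x|+|\nu-\tilde\nu|$. Then $\cV$ is a compact metric space, and $V_n\to V$ in $\cV$ means weak-$\ast$ convergence \cite[Prop.~7.1.5]{AGS}.

\subsection{Admissible varifolds}

We write $P=I-\nu\otimes\nu$ and sum over repeated indices. A function of $(x,\nu)$ is {\it even} if it is invariant under $\nu\mapsto-\nu$. For $A\in\RR^{3\times3\times3}$ and $\varphi=\varphi(x,P)\in C^1(\RR^3\times\RR^{3\times3})$, set
\[
\ove H_i(A):=A_{jij},\qquad
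L_i^A\varphi:=P_{ij}\partial_j\varphi+A_{ijk}\partial_{P_{jk}}\varphi+\ove H_i(A)\varphi .
\]
A varifold is {\it integral} if it has the form
\[
V[M,\nu^M,\theta^+,\theta^-]:=(\Haus^2\llc M)\otimes(\theta^+\delta_{\nu^M}+\theta^-\delta_{-\nu^M}),
\]
where $M$ is a $2$-rectifiable set with measurable unit normal $\nu^M$ and $\theta^\pm\colon M\to\NN_0$ are integrable. The {\it admissible class} $\cA$ of \cite{BKS} consists of the integral varifolds $V\in\cV$ for which there is an even function $A=A^V\in L^1_V$ such that, for all $i,j$,
\begin{align}
\int L_i^{A}\varphi\dint V&=0&&\forall\,\varphi\in C^1(\RR^3\times\RR^{3\times3}),\label{eq:curv}\\
\int(\nu_i\partial_j\varphi-\nu_j\partial_i\varphi)\dint V&=0&&\forall\,\varphi\in C^1(\RR^3).\label{eq:cycle}
\end{align}
Condition \eqref{eq:curv} says that the unoriented varifold of $V$ is a curvature varifold without boundary. It determines the even function $A^V$ uniquely $V$-a.e.\ \cite[Sec.~5.2]{Hutchinson}. Condition \eqref{eq:cycle} says that the current $T_V$ of $V$ has no boundary.

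We denote by $\cA^*$ the set of those $V\in\cA$ for which $A=A^V$ also satisfies, for all $i,l$,
\begin{equation}\label{eq:oriented}
\int\big(\nu_l\,L_i^A\varphi-A_{ilk}\nu_k\,\varphi\big)\dint V=0\qquad\forall\,\varphi\in C^1(\RR^3\times\RR^{3\times3}).
\end{equation}
This amounts to allowing test functions which depend on the orientation, as in \cite{DS,Bellettini}. On a closed oriented immersed $C^{1,1}$ surface with constant multiplicity, \eqref{eq:curv} and \eqref{eq:oriented} are the tangential divergence theorem for $\varphi$ and $\nu_l\varphi$. Indeed, in this case $A_{ijk}=\nabla^M_iP_{jk}$ and $\nabla^M_i\nu_l=-A_{ilk}\nu_k$. Hence, $\cA^*$ contains all such surfaces in $\cV$.

\section{Canham-Helfrich functional}\label{sec:3}

As in \cite{BKS}, we let $G_\CH=\infty$ on $\cV\setminus\cA$ and $G_\CH(V):=\int f_\CH(\nu,A^V)\dint V$ for $V\in\cA$, where
\[
f_\CH(\nu,A):=b(A)-\beta H_0\,\nu\cdot\ove H(A)+\frac\beta2H_0^2,\qquad
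b(A):=\frac{\beta+\gamma}{2}|\ove H(A)|^2-\frac\gamma4|A|^2 .
\]
We make the same assumption on the parameters, namely,
\begin{equation}\label{eq:betagamma}
-\frac65\beta<\gamma<0 .
\end{equation}
Since $|\ove H(A)|^2\le3|A|^2$, we have $4b(A)\ge\min\{-\gamma,6\beta+5\gamma\}|A|^2$. Hence, as observed in \cite{BLS}, the quadratic form $b$ is positive definite, and there are $c_1,c_2>0$ with
\begin{equation}\label{eq:coercive}
f_\CH(\nu,A)\ge c_1|A|^2-c_2 .
\end{equation}

\subsection{Integrality of limits}

The following proposition takes the place of the varifold compactness theorems.

\begin{prop}[Integrality]\label{prop:integral}
Let $V_n\in\cA$ satisfy $V_n\to V$ in $\cV$ and $\sup_n\int|A^{V_n}|\dint V_n<\infty$. Then $V$ is integral.
\end{prop}

\begin{proof}
Let $X$ be either $PY(x,P)$ or $\chi(x)(\nu_ie_j-\nu_je_i)$, with $Y$ and $\chi$ of class $C^1$. In the first case, insert $\varphi=\zeta Y_i$ in \eqref{eq:curv} and sum over $i$. In the second, insert $\varphi=\zeta\chi$ in \eqref{eq:cycle}. This gives
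\begin{equation}\label{eq:key}
\Big|\int X\cdot\nabla\zeta\dint V_n\Big|\le C_X\sup_Q|\zeta|\qquad\forall\,\zeta\in C^1(\RR^3),
\end{equation}
with $C_X$ independent of $n$. The same bound then holds for $V$. We write $x=(y,z)\in\RR^2\times\RR$ and $\pi(x,\nu):=y$.

{\it Step 1: Projections are $BV$.} Let $w=\chi(x)\nu_3$ or $w=\phi(x,P)\nu_3^2$, with $\chi,\phi$ of class $C^1$. For $\zeta=\zeta(y)$ and $i=1,2$, we have
\[
w\,\partial_i\zeta=X\cdot\nabla\zeta\quad\text{with}\quad
X=\chi\,(\nu_3e_i-\nu_ie_3)\quad\text{or}\quad X=\phi\,(\nu_3^2e_i-\nu_3\nu_ie_3),
\]
respectively. The second field is a $C^1$ function of $(x,P)$ and satisfies $X=PX$. Thus \eqref{eq:key} applies in both cases, and it bounds the gradient of the measure $\pi_\sharp(wV_n)$. By (B1), the sequence $\pi_\sharp(wV_n)$ is precompact in $L^1(\RR^2)$. Likewise, $\pi_\sharp(wV)\in BV(\RR^2)$.

{\it Step 2: Counting crossings.} Set $\nu_3^\pm:=(|\nu_3|\pm\nu_3)/2$, and let $\rho_n^\pm$ and $\rho^\pm$ be the marginals on $\RR^3$ of $\nu_3^\pm V_n$ and $\nu_3^\pm V$. Write $V_n=V[M_n,\nu^{M_n},\theta_n^+,\theta_n^-]$ with $\nu_3^{M_n}\ge0$. The projection of $M_n$ to $\RR^2$ has Jacobian $\nu_3^{M_n}$, so the area formula yields
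\[
\rho_n^\pm=\mathrm{d}y\otimes\sigma^\pm_{n,y},\qquad
\sigma^\pm_{n,y}:=\sum_{z:\,(y,z)\in M_n}\theta_n^\pm(y,z)\,\delta_z .
\]
For a.e.\ $y$, this is a finite sum of unit Dirac masses, possibly repeated.

For $l\in\NN_0$, the moment $y\mapsto\int z^l\dint\sigma^\pm_{n,y}$ is the density of $\pi_\sharp(z^l\nu_3^\pm V_n)$. Now, $|\nu_3|$ is a uniform limit of polynomials in $\nu_3^2$ without constant term, and a uniform error $\veps$ in the weight changes the projection by at most $\veps m_0$ in $L^1$. By Step 1, each moment is therefore precompact in $L^1(\RR^2)$. Along a diagonal subsequence, all moments converge in $L^1$ and almost everywhere.

The measures $\sigma^\pm_{n,y}$ are supported in a fixed compact interval. Hence, for a.e.\ $y$, they converge weakly-$\ast$ to some $\sigma_y^\pm$. The number of their Dirac masses converges, so it is eventually constant, and $\sigma_y^\pm$ is again a finite sum of unit Dirac masses. Testing with $\zeta(y)z^l$ and using the $L^1$ convergence, we find
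\begin{equation}\label{eq:slices}
\rho^\pm=\mathrm{d}y\otimes\sigma_y^\pm .
\end{equation}

{\it Step 3: Covering by graphs.} Let $\phi(x,P)$ be of class $C^1$ and agree $V$-a.e.\ with a Borel function $\hat\phi(x)$. We claim that $\nu_3^2V$ is concentrated on countably many sets of the form
\begin{equation}\label{eq:sets}
\{(x,\nu):\ u(y)>0,\ u(y)\phi(x,P)=v(y)\}\qquad\text{with}\quad u,v\in C^1(\RR^2).
\end{equation}
The marginal of $\nu_3^2V$ on $\RR^3$ is at most $\rho^++\rho^-$. By \eqref{eq:slices}, it can be written as $\mathrm{d}y\otimes\lambda_y$, where each $\lambda_y$ has finite support. For every open interval $J$ with rational endpoints, choose $\chi_J\in C^1(\RR)$ positive in $J$ and zero elsewhere. The functions
\[
u_J(y):=\int\chi_J(z)\dint\lambda_y(z),\qquad v_J(y):=\int\hat\phi(y,z)\chi_J(z)\dint\lambda_y(z)
\]
are the densities of $\pi_\sharp(\chi_J\nu_3^2V)$ and $\pi_\sharp(\phi\chi_J\nu_3^2V)$, so they are $BV$ by Step 1. Every atom $z$ of $\lambda_y$ is the only atom in some $J$, and then $u_J(y)>0$ and $u_J(y)\hat\phi(y,z)=v_J(y)$. By (B2), almost all of $\RR^2$ is covered by countably many sets on which $u_J$ and $v_J$ agree with $C^1$ functions. The claim follows.

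Taking $\phi=z$, we see that the marginal of $\nu_3^2V$ is concentrated on countably many $C^1$ graphs $\Gamma=\{u>0,\ \zeta=0\}$, where $\zeta(x):=u(y)z-v(y)$.

{\it Step 4: Conclusion.} Fix such a graph, with upward unit normal $\nu^\Gamma$. As $\veps\to0$, the functions $\veps\tanh(\zeta/\veps)$ tend to $0$ uniformly, and their gradients tend to $1_{\{\zeta=0\}}\nabla\zeta$ pointwise and boundedly on $Q$. Thus, \eqref{eq:key} for $V$ gives
\[
\int_{\{\zeta=0\}}Y(x)\cdot P\nabla\zeta\dint V=0\qquad\forall\,Y\in C^1(\RR^3;\RR^3).
\]
Letting $Y\to\nabla\zeta$ uniformly on $Q$, we get $P\nabla\zeta=0$, that is, $\nu=\pm\nu^\Gamma$, at $V$-a.e.\ point of $\Gamma\times\Sph^2$. On this set we can hence write $V=\mu^+\otimes\delta_{\nu^\Gamma}+\mu^-\otimes\delta_{-\nu^\Gamma}$. By \eqref{eq:slices} and the area formula,
\[
\nu_3^\Gamma\mu^\pm=\rho^\pm\llc\Gamma=\theta^\pm\,\nu_3^\Gamma\,\Haus^2\llc\Gamma,\qquad
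\theta^\pm(y,z):=\sigma_y^\pm(\{z\})\in\NN_0 .
\]
As $\nu_3^\Gamma>0$, the restriction of $V$ to $\Gamma\times\Sph^2$ is integral.

The same argument applies to the other two coordinate directions. Since $\nu_1^2+\nu_2^2+\nu_3^2=1$, the varifold $V$ is concentrated over countably many $C^1$ graphs, over each of which it is integral. Removing from each graph the preceding ones, we conclude that $V$ is integral.
\end{proof}

\subsection{Lower semicontinuity}

We next pass to the limit in the curvature.

\begin{prop}[Closure and lower semicontinuity]\label{prop:lsc}
Assume \eqref{eq:betagamma}, and let $V_n\to V$ in $\cV$ with $\sup_nG_\CH(V_n)<\infty$. Then $V=V[M,\nu^M,\theta^+,\theta^-]\in\cA$. Moreover, $G_\CH(V)\le\liminf_nG_\CH(V_n)$ holds in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $H_0=0$;
\item[\rm(b)] $\theta^+\theta^-=0$ a.e.\ on $M$;
\item[\rm(c)] $V_n\in\cA^*$ for all $n$, in which case also $V\in\cA^*$.
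\end{enumerate}
\end{prop}

\begin{proof}
Pass to a subsequence realizing the lower limit and set $A_n:=A^{V_n}$. By \eqref{eq:coercive}, the norms $\|A_n\|_{L^2_{V_n}}$ are bounded, so $V$ is integral by Proposition \ref{prop:integral}. A further subsequence of the measures $A_nV_n$ converges weakly-$\ast$. By the Cauchy-Schwarz inequality, the limit is a bounded functional on $L^2_V$, so it equals $BV$ for some $B\in L^2_V$.

For continuous $\Xi$, we integrate the inequality $b(A_n)\ge b(\Xi)+\nabla b(\Xi)\cdot(A_n-\Xi)$ with respect to $V_n$, let $n\to\infty$, and then let $\Xi\to B$ in $L^2_V$. Since $f_\CH-b$ is affine in $A$, this shows that
\begin{equation}\label{eq:lscB}
\int f_\CH(\nu,B)\dint V\le\liminf_{n\to\infty}G_\CH(V_n).
\end{equation}

The identities \eqref{eq:curv} and \eqref{eq:cycle} pass to the limit, the first with $B$ in place of $A$. However, $B$ need not be even. Let $A$ be its componentwise orthogonal projection in $L^2_V$ onto the even functions. The coefficients of $B$ in \eqref{eq:curv} are even, so \eqref{eq:curv} holds for $A$ as well. Hence, $V\in\cA$ and $A^V=A$.

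In case (a), we conclude from \eqref{eq:lscB} and $\int b(B)\dint V=\int b(A)\dint V+\int b(B-A)\dint V$. In case (b), $\nu$ is $V$-a.e.\ a function of $x$, so $A=B$ and \eqref{eq:lscB} is the assertion.

In case (c), \eqref{eq:oriented} also holds for $V$ and $B$, and it suffices to show that $B$ is even. This parity is proved in \cite{Bellettini} via $C^2$-rectifiability. Here is a direct argument. Given $\zeta(x,P)$ of class $C^1$, replace $\varphi$ by $\veps\tanh(\zeta/\veps)\varphi$ in \eqref{eq:curv} and \eqref{eq:oriented}, both written for $B$, and let $\veps\to0$. It follows that
\[
1_{\{\zeta=0\}}\big(P_{ij}\partial_j\zeta+B_{ijk}\partial_{P_{jk}}\zeta\big)
\]
is orthogonal in $L^2_V$ to all functions $\varphi$ and $\nu_l\varphi$. Their span contains all polynomials in $(x,\nu)$, so this expression vanishes $V$-a.e.

Now fix $j,k$. Since $V$ is integral, Step 3 above applies to $\phi=P_{jk}$. On each set \eqref{eq:sets}, the choice $\zeta=uP_{jk}-v$ gives $B_{ijk}=-P_{il}\partial_l\zeta/u$, which is even. These sets are invariant under $\nu\mapsto-\nu$. Together with their analogues in the other two directions, they cover $V$-almost all points. Thus $B$ is even.
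\end{proof}

\section{Varifold setting}\label{sec:4}

We prove existence in Subsection \ref{ssec:existence}. The example in Subsection \ref{ssec:example} explains the form of the statement and is not used in any proof.

\subsection{Generalized Minimizing Movements}\label{ssec:existence}

Let $G\colon\cV\to(-\infty,\infty]$ and $G(V^0)<\infty$. Given $\tau>0$, {\it discrete minimizers} are varifolds with $V_\tau^0=V^0$ and
\begin{equation}\label{eq:scheme}
V_\tau^n\in\operatorname*{argmin}_{V\in\cV}\Big(G(V)+\frac1{2\tau}W_p^2(V,V_\tau^{n-1})\Big)\qquad(n\in\NN).
\end{equation}
We set $\ove V_\tau(t):=V_\tau^{\lceil t/\tau\rceil}$. For $\tilde\cA\subset\cV$, let $I_{\tilde\cA}$ be $0$ on $\tilde\cA$ and $\infty$ elsewhere.

\begin{definition}[Generalized Minimizing Movements]
A {\em GMM} for $G$ starting from $V^0$ is a pointwise limit $V\colon[0,\infty)\to\cV$ of curves $\ove V_{\tau_m}$ with $\tau_m\to0$. As in \cite[Cor.~4.3]{BKS}, a {\em GMM restricted to} $\tilde\cA$ is a GMM for $G_\CH+I_{\tilde\cA}$ with values in $\tilde\cA$.
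\end{definition}

The last condition is automatic if $\tilde\cA$ is closed. We write $V\in AC^2([0,\infty);\cV)$ if there is $w\in L^2(0,\infty)$ with $W_p(V(s),V(t))\le\int_s^tw$ for all $s<t$. The next lemma is standard, cf.\ \cite[Prop.~2.2.3]{AGS}.

\begin{lemma}[Properties of the scheme]\label{lem:GMM}
Let $G$ be bounded below and $G(V^0)<\infty$.
\begin{enumerate}
\item[\rm(i)] Every GMM starting from $V^0$ belongs to $AC^2([0,\infty);\cV)$.
\item[\rm(ii)] If $G$ is lower semicontinuous, such a GMM exists and satisfies $G(V(t))\le G(V^0)$ for all $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_\tau:=W_p(V_\tau^n,V_\tau^{n-1})/\tau$ on $((n-1)\tau,n\tau]$. Using $V_\tau^{n-1}$ as a competitor in \eqref{eq:scheme} and summing, we get $G(\ove V_\tau(t))\le G(V^0)$ and $\|w_\tau\|_{L^2}^2\le2(G(V^0)-\inf G)$. Consequently,
\begin{equation}\label{eq:holder}
W_p(\ove V_\tau(s),\ove V_\tau(t))\le\int_s^{t+\tau}w_\tau\le C\sqrt{t-s+\tau}\qquad(s<t).
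\end{equation}
Taking for $w$ a weak limit point of $w_{\tau_m}$ proves (i). In (ii), discrete minimizers exist because $\cV$ is compact. For the same reason, some sequence $\ove V_{\tau_m}$ converges at all rational times, and then at all times by \eqref{eq:holder}. The energy bound passes to the limit by lower semicontinuity.
\end{proof}

Let $\ove G_\CH\le G_\CH$ be the lower semicontinuous envelope of $G_\CH$ in $\cV$. By Proposition \ref{prop:lsc}, the two functionals can differ only if $H_0\ne0$, and only at varifolds in which oppositely oriented sheets overlap on a set of positive area.

\begin{theorem}[Existence of GMMs]\label{thm:existence}
Assume \eqref{eq:betagamma} and let $V^0\in\cA$ with $G_\CH(V^0)<\infty$. Suppose that one of the following holds:
\begin{enumerate}
\item[\rm(i)] $H_0=0$ and $G=G_\CH$;
\item[\rm(ii)] $H_0\in\RR$ and $G=\ove G_\CH$;
\item[\rm(iii)] $H_0\in\RR$, $V^0\in\cA^*$, and $G=G_\CH+I_{\cA^*}$.
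\end{enumerate}
Then $G$ has a GMM $V\in AC^2([0,\infty);\cV)$ with $V(0)=V^0$. It satisfies $G(V(t))\le G(V^0)$ and $V(t)\in\cA$ for all $t\ge0$. The same holds for $G+I_{\tilde\cA}$, whenever $\tilde\cA\ni V^0$ is closed in $\cA$.
\end{theorem}

\begin{proof}
In each case, $G$ is bounded below by \eqref{eq:coercive}. By Proposition \ref{prop:lsc}, it is infinite outside $\cA$ and lower semicontinuous, the latter being true by definition in case (ii). These properties carry over to $G+I_{\tilde\cA}$. Now apply Lemma \ref{lem:GMM}.
\end{proof}

\subsection{Necessity of the correction}\label{ssec:example}

In \cite[Thm.~4.2]{BKS}, case (i) is asserted for every $H_0$ and every compact $Q$. The obstruction is that $\cA$ allows two sheets to exchange their orientations where they cross.

\begin{prop}[Nonexistence]\label{prop:example}
Assume \eqref{eq:betagamma}. Let $H_0=-10$, $m_0=8\pi$, and $V^0=V[\Sph^2,\nu,1,1]$. There is a compact set $Q\supset\Sph^2$ in the closed unit ball such that $G_\CH$ does not attain its infimum, and some minimizing sequence converges to $V^0$. Consequently, for $G=G_\CH$, problem \eqref{eq:scheme} with $n=1$ has no solution for any $\tau>0$.
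\end{prop}

\begin{proof}
The last assertion follows from the first, since the infimum in \eqref{eq:scheme} then equals $\inf G_\CH$.

{\it Step 1: Corrugated spheres.} Let $\langle\cdot\rangle$ denote the average over $\omega\in\Sph^2$. For a radial graph $S$ over $\Sph^2$, let $J$ be its area element and $H$ its mean curvature for the outer normal, with $H=-2$ on $\Sph^2$. Set
\[
e(S):=\tfrac12\langle H^2J\rangle-10\max\big\{\langle|HJ+2|\rangle,\ |\langle HJ\rangle|\big\},
\]
so that $e(\Sph^2)=-18$. For $a\in(12,15]$ and large $n\in\NN$, consider the mirror images
\[
S^\pm_{a,n}:=\big\{r\big(1\pm an^{-2}\sin(n\omega_3)\big)\omega:\ \omega\in\Sph^2\big\},
\]
where $r$ is chosen so that both have area $4\pi$. They intersect transversally, because $\sin n\neq0$. Let $w_n:=(1-\omega_3^2)\sin(n\omega_3)$. Expanding the area and the curvature as $n\to\infty$, we have, uniformly in $\omega$,
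\[
r=1-\frac{a^2}{12n^2}+o(n^{-2}),\qquad J=1+o(1),\qquad H=-2\mp aw_n+o(1).
\]
Since $a>12$, both surfaces lie in the open unit ball for large $n$. Moreover, $\langle w_n\rangle=0$, $\langle w_n^2\rangle\to4/15$, and $\langle|w_n|\rangle\to4/(3\pi)$, so that
\[
e(S^\pm_{a,n})\to\Phi(a):=2+\frac{2a^2}{15}-\frac{40a}{3\pi}.
\]
The function $\Phi$ is strictly decreasing on $(12,15]$ and $\Phi(15)<-18$. Take $12<a_j<15$ with $a_j\to15$. Then choose $n_j\to\infty$ so fast that, with $S_j^\pm:=S^\pm_{a_j,n_j}$, the sets $S_j^+\cup S_j^-$ are pairwise disjoint subsets of the open unit ball and $e(S_j^\pm)>\Phi(15)$. Let $Q$ be the union of $\Sph^2$ and all $S_j^\pm$. This set is compact.

{\it Step 2: A strict lower bound.} Let $V\in\cA$ and $\theta:=\theta^++\theta^-$. For $S=S_j^\pm$, the lift $\{(x,T_xS):x\in S\}$ has positive distance from the lifts of all the other surfaces. We can thus localize \eqref{eq:curv} to it and obtain
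\[
\int_S\big(\nabla^S\varphi+\varphi\,\ove H(A^V)\big)\theta\dint\Haus^2=0\qquad\forall\,\varphi\in C^1(\RR^3).
\]
Hence, $\theta\in W^{1,1}(S)$. Being integer-valued, $\theta$ is constant on $S$. Only finitely many $S_j^\pm$ can then carry mass, so the same argument applies to $\Sph^2$.

As $m_0=8\pi$, the varifold $V$ consists of exactly two of our surfaces, say $M_1$ and $M_2$, possibly equal. Their orientations are given by measurable signs $s_1,s_2\colon\Sph^2\to\{\pm1\}$ relative to the outer normals. By uniqueness, $A^V$ is the classical curvature. The Gauss-Bonnet theorem gives
\[
G_\CH(V)=4\pi\beta\,\cE(V)+400\pi\beta+8\pi\gamma,\qquad
\cE(V):=\sum_{i=1}^2\big\langle\tfrac12H_i^2J_i+10s_iH_iJ_i\big\rangle .
\]
The radial projection of $T_V$ is a current without boundary on $\Sph^2$, so its multiplicity $s_1+s_2$ is constant. If this constant is $\pm2$, both signs are constant. If it is $0$, we may replace $s_iH_iJ_i$ by $s_i(H_iJ_i+2)$ in the sum. In either case,
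\[
\cE(V)\ge e(M_1)+e(M_2)>2\Phi(15).
\]

{\it Step 3: A minimizing sequence.} Let $V_j$ consist of $S_j^\pm$ with the signs $s^\pm=\pm\operatorname{sgn}\sin(n_j\omega_3)$. Its unoriented varifold is a sum of two smooth closed surfaces, and its current is the boundary of the region between them. Thus $V_j\in\cA$. Both sheets tend to $\Sph^2$ in $C^1$ and $s^+=-s^-$, so $V_j\to V^0$. On both sheets, $s^\pm(HJ+2)=-a_j|w_{n_j}|+o(1)$. Therefore, $\cE(V_j)\to2\Phi(15)$.
\end{proof}

Scaling and reversing the orientation give such an example for every $H_0\neq0$. The sequence $V_j$ also shows that lower semicontinuity fails for every larger $Q$, such as a ball. We do not decide whether \eqref{eq:scheme} can nevertheless be solved for $G_\CH$ when $Q$ is a ball.

\section{Regular setting}\label{sec:5}

\subsection{Multiply covered surfaces}

For $k\in\NN$, let $\cR_k$ be the set of varifolds $V[\partial E,\nu,k,0]\in\cV$, where $E\subset\RR^3$ is a nonempty bounded open set with $C^1$ boundary and outer normal $\nu$. Set $\cR:=\bigcup_k\cR_k$.

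Fix $L>0$ and a smooth closed connected surface $\Sigma^g\subset\RR^3$ of genus $g$. The class $\cA_k^g$ of \cite{BKS} consists of those elements of $\cR_k$ for which $\partial E=\psi(\Sigma^g)$ with an embedding $\psi$ satisfying $\|\psi\|_{C^{1,1}}\le L$. Moreover, $\cA^g:=\bigcup_k\cA_k^g\subset\cA^*$. All these surfaces lie in a fixed ball, so the presence of $Q$ is no restriction. In \cite{BKS}, they are also understood to satisfy a uniform ball condition. The next theorem holds with or without this requirement.

\subsection{Conservation of multiplicity}

The first assertion below is \cite[Thm.~5.6]{BKS}.

\begin{theorem}[Conservation of multiplicity]\label{thm:mult}
Assume \eqref{eq:betagamma} and let $V^0\in\cA_k^g$ with $G_\CH(V^0)<\infty$. Every GMM $V$ restricted to $\cA^g$ and starting from $V^0$ satisfies $V(t)\in\cA_k^g$ for all $t\ge0$. More generally, the multiplicity is constant along every continuous curve in $\cR$.
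\end{theorem}

\begin{proof}
GMMs are continuous by \eqref{eq:coercive} and Lemma \ref{lem:GMM}(i). By Lemma \ref{lem:local} below, the multiplicity along a continuous curve in $\cR$ is locally constant in time, and hence constant.
\end{proof}

\begin{lemma}[Local constancy]\label{lem:local}
If $V_n\in\cR_{k_n}$ converge to $V\in\cR_k$, then $k_n=k$ for all large $n$.
\end{lemma}

\begin{proof}
Otherwise, we may assume that $k_n\ne k$ for all $n$. Let $E_n$ and $E$ be the enclosed sets, and put $u_n:=k_n1_{E_n}$ and $u:=k1_E$. These functions vanish outside a fixed ball. By the divergence theorem, for all $X\in C_c^1(\RR^3;\RR^3)$,
\begin{equation}\label{eq:div}
\int u_n\Div X\dint x=\int X\cdot\nu\dint V_n\ \longrightarrow\ \int X\cdot\nu\dint V=\int u\Div X\dint x .
\end{equation}
The first equality shows that the gradient of $u_n$ has total variation at most $m_0$. By (B1), a subsequence of $u_n$ converges in $L^1$. By \eqref{eq:div}, the limit has the same gradient as $u$. Both have compact support, so the limit is $u$. On $E$, however, $u=k$ and $u_n\in\{0,k_n\}$. Hence $\|u_n-u\|_{L^1}\ge|E|>0$ for all $n$, a contradiction.
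\end{proof}

\begin{remark}[Distance threshold]
The uniform bound \cite[Lemma~5.7]{BKS} is no longer needed, but it follows from the same identity. Let $V\in\cR_k$ and $\tilde V\in\cR_j$ with $k>j$, and let the set $E$ enclosed by $V$ contain a ball of radius $r$. Take a standard mollifier $\eta$ supported in this ball and set $h(y,z):=\int_{-\infty}^z\eta(y,s)\dint s$. The Lipschitz constant $C(r)$ of $h\nu_3$ depends on $r$ only, and
\[
1\le k-j\le k\int_E\eta\dint x-j\int_{\tilde E}\eta\dint x=\int h\,\nu_3\dint(V-\tilde V)\le C(r)\,m_0^{1-1/p}\,W_p(V,\tilde V).
\]
\end{remark}

\subsection{Closedness of regular classes}

We finally check that, for uniformly embedded surfaces, limits of the scheme stay in $\cA^g$. The bound on $\|\psi\|_{C^{1,1}}$ alone does not exclude self-contact in the limit. One way of stating the uniformity intended in \cite{BKS} is to require also $|\psi(x)-\psi(x')|\ge|x-x'|/L$. By the Arzel\`a-Ascoli theorem, every sequence of such surfaces has a subsequence converging in $C^1$ to a surface of the same class. This compactness also holds if the class is instead defined to consist of all closed connected surfaces of genus $g$ in $Q$ with a two-sided ball condition of fixed radius \cite{Dalphin}.

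In either case, let $V_n=V[M_n,\nu^{M_n},k_n,0]\in\cA^g$ converge to $V$, and pass to a subsequence with $M_n\to M$ in $C^1$. The integers $k_n=m_0/\Haus^2(M_n)$ converge to some $k\in\NN$, so $V=V[M,\pm\nu^M,k,0]$. The normal is the outer one, because $\int x\cdot\nu\dint V=\lim_n\int x\cdot\nu\dint V_n\ge0$. Thus $\cA^g$ is closed.

By Theorem \ref{thm:existence}(iii), GMMs for $G_\CH+I_{\cA^g}$ therefore exist for every $H_0\in\RR$ and every $V^0\in\cA_k^g$. All of them take values in $\cA^g$, and hence in $\cA_k^g$ by Theorem \ref{thm:mult}.

\end{document}
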